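\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mr}{Main result}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newenvironment{pf}{\par\noindent{\bf Proof.}\enspace\ignorespaces}{\qed\par\medskip}

\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bF}{{\mathbb{F}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\Qbar}{{\overline{\bQ}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The length of a progression of squares over a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-constant arithmetic progression of squares in
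a number field of odd degree $d>1$ has $O((\log d)^{3/2})$ terms.
For arbitrary $d$ the bound is multiplied by the square root of the
largest power of $2$ dividing $d$. We also give lower bounds, and
the analogous upper bound for $k$-th powers.
\end{abstract}

\maketitle

The question treated in this note is how long an arithmetic
progression of squares can be in a number field of given degree.
Let $S(d)$ be the least $N$ such that no number field of degree $d$
contains $N$ squares forming a non-constant arithmetic progression.
We will bound $S(d)$ explicitly for every $d$, and by a power of
$\log d$ for every odd $d$ and for almost every $d$.

The equality $S(1)=4$ goes back to Fermat and Euler. Xarles
\cite{Xa} proved that $S(d)$ is finite for all $d$ and that
$S(2)=6$, and Bremner and Siksek \cite{BS} proved that $S(3)=5$.
Five squares over quadratic fields are studied in \cite{GX}, and
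there are recent results for certain quartic fields \cite{GT} and
for quadratic extensions of some other fields \cite{GJ}.

The finiteness proof in \cite{Xa} applies theorems of Faltings
twice and produces no estimate, and we know of no published upper
bound for the growth of $S(d)$. On the evidence of his bounds for
the gonality of the relevant curves, Xarles suggested that $S(d)$
might be $O(\log d)$. Our result is the following.

\begin{mr}
Let $K$ be a number field of degree $d\ge3$, and let $w(K)$ be the
largest degree of a multiquadratic extension $L/F$ with
$F\subseteq L\subseteq K$. A non-constant arithmetic progression of
squares in $K$ has at most
$$c\,\sqrt{w(K)}\;\frac{(\log d)^{3/2}}{(\log\log d)^{1/2}}$$
terms, where $c$ is an effectively computable absolute constant. In
particular, if $2^v$ is the largest power of $2$ dividing $d$, then
$$S(d)\ll 2^{v/2}\,\frac{(\log d)^{3/2}}{(\log\log d)^{1/2}}.$$

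In the other direction, $S(d)\ge\log_2d-\log_2\log_2d$ for all
large $d$, and $S(d)\ge 2p_v$ if $v\ge1$, where $p_v$ is the $v$-th
prime.
\end{mr}

Thus
$$\log d\ll S(d)\ll(\log d)^{3/2}$$
for all odd $d\ge3$, for a set of integers $d$ of density one, and
on average over all $d$. The upper bound also holds, whatever the
degree, for every field with no subfields other than $\bQ$ and
itself. In the worst case, when $d$ is a power of $2$, we only
obtain $S(d)\le d^{1/2+o(1)}$. For those $d$ the (elementary) lower
bound gives $S(d)\gg\log d\,\log\log d$, so the estimate
$O(\log d)$ cannot hold in all degrees. We do not determine the
exact order of $S(d)$; the last section explains what is missing.

The proof compares a number of points with a Mordell--Weil rank. A
long progression contains many short ones, and so gives many points
on a single curve, as in the work of Bombieri, Granville and Pintz
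\cite{BGP}. We show that the traces of these points to the Jacobian
over $\bQ$ are non-zero and form angles which are at worst slightly
acute. Such vectors cannot be much more numerous than the rank.

The statement on angles is a form of Mumford's gap principle
\cite{Mu}. Its combination with automorphisms and spherical codes
is due to Garcia-Fritz and Pasten \cite{GP}, who use it to bound
heights of rational points, and it is akin to the method of
Dem'janenko and Manin \cite{Se}. Here we must exclude points of
large degree and of any height, so we need a gap principle whose
error term tends to zero like a power of the genus. We derive it
from the rapid mixing of a random walk on the covering group.
Expansion in families of covers was used to bound gonalities in
\cite{EHK}.

Section 1 introduces the curves and bounds the ranks of their
Jacobians. Section 2 contains the estimates for the height pairing.
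The upper bound is proved in Section 3 and the lower bounds in
Section 4. Section 5 deals with higher powers and open questions.

\section{Translation to Kummer covers of the line}

It costs nothing to treat $\ell$-th powers for any prime $\ell$. We
fix $\ell$ and put $E:=\bQ(\mu_\ell)$, so that $E=\bQ$ in the case
of squares. All constants, implied or not, are effective and depend
only on $\ell$, and so does the meaning of ``$m$ is large''.

Let $C_m$ be the smooth projective curve over $\bQ$ with function
field
$$\bQ(t,y_1,\dots,y_m),\qquad y_i^\ell=\frac{t+i}{t}.$$
For $\ell=2$ this is the curve $C_m$ of \cite{Xa}, of genus
$g_m=(m-3)2^{m-2}+1$. Over $E$, the map $t\colon C_m\to\bP^1$ is a
geometrically connected Galois cover with group $G=\mu_\ell^m$,
branched over $0,-1,\dots,-m$. For $1\le i\le m$, the inertia group
above $-i$ is the $i$-th factor of $G$, which we denote by $I_i$.
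The quotient by $I_m$ is the forgetful map
$\pi\colon C_m\to C_{m-1}$. We call a point \emph{ordinary} if it
does not lie above one of $\infty,0,-1,\dots,-m$.

Let $J_m$ be the Jacobian of $C_m$, and $R_m$ the rank of $J_m(E)$.
It can be bounded by a standard descent (compare \cite{Sc}).

\begin{lem}\label{rank}
For large $m$ we have $R_m\ll \ell^m m^2/\log m$.
\end{lem}

\begin{pf} The space $J_m(E)\otimes\bQ$ has no $G$-invariants, so
it is the sum of its invariants under the subgroups $G'$ of index
$\ell$. There are fewer than $\ell^m$ such subgroups. Hence it is
enough to show that the Jacobian $J'$ of $C_m/G'$ has rank
$O(m^2/\log m)$ over $E$.

The curve $C_m/G'$ has an equation
$y^\ell=\prod_{i=0}^m(t+i)^{e_i}$ with $\sum e_i=0$. If it has $b$
ramification points, then $2\le b\le m+1$ and the genus is
$(b-2)(\ell-1)/2$. It has good reduction outside the set $\Sigma$
of places of $E$ which are infinite or lie above a prime $p\le m$.
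A generator $\zeta$ of $\mu_\ell$ acts on $J'$, and the isogeny
$1-\zeta$ has degree $\ell^{b-2}$.

The divisors of degree zero supported on the ramification points,
taken modulo $\ell$, form a group of order $\ell^{b-1}$ which maps
to $J'[1-\zeta]$. The kernel is generated by the divisor of $y$,
because a function with invariant divisor is a power of $y$ times a
function of $t$. So the map is onto, and all points of
$J'[1-\zeta]$ are $E$-rational. Therefore $J'(E)/(1-\zeta)J'(E)$
embeds in
$$\Hom\bigl(\Gal(E_\Sigma/E),(\bZ/\ell\bZ)^{b-2}\bigr),$$
where $E_\Sigma$ is the maximal extension unramified outside
$\Sigma$. By Kummer theory, this space has dimension at most
$(b-2)(\#\Sigma+O(1))\ll m^2/\log m$. The rank of $J'(E)$ is at
most $\ell-1$ times this dimension.
\end{pf}

All our upper bounds will follow from Lemma \ref{rank} and the next
theorem, which is proved in Section 3.

\begin{thm}\label{tech}
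Let $n\ge1$ and let $\theta\in\Qbar\setminus\{0,-1,\dots,-n\}$. Put
$F:=E(\theta)$, let $L$ be the field generated over $F$ by the
$\ell$-th roots of $(\theta+i)/\theta$ for $1\le i\le n$, and put
$w:=[L:F]$. Suppose that $[L:E]\le d$. Then, for every large even
integer $m$ with $m\ge8\log_2d$,
$$n^2\ll w\,m\,\bigl(m+\ell^{-m}R_m\bigr).$$
\end{thm}

\section{The height pairing on $C_m$}

For a prime $p$, let $\bC_p$ be the completed algebraic closure of
$\bQ_p$, with $|p|=1/p$, and let $\bC_\infty=\bC$. Given functions
$f_p$ on points over $\bC_p$, and a point $P$ over a number field
$M$, we write
$$\int f(P):=\frac1{[M:\bQ]}\sum_{p\le\infty}\
\sum_{\sigma\colon M\to\bC_p}f_p(\sigma P).$$
For $\alpha\in\Qbar^*$ we have $\int\log|\alpha|=0$, and the Weil
height is $h(\alpha)=\int\log^+|\alpha|=\int\log^+|1/\alpha|$.

We regard a curve over $\bC_p$ as a Riemann surface if $p=\infty$,
and as a Berkovich curve otherwise. In the second case we use the
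following facts of potential theory \cite{Th}: the maximum
principle holds, the Dirichlet problem is solvable on an open set
bounded by finitely many points of type 2, and a harmonic function
on an open disc is constant.

In both cases, a $\bQ$-divisor $D$ of degree zero has a
\emph{potential} $U_D$, unique up to an additive constant. It is
harmonic off the support of $D$, and $U_D+e\log|z|$ is harmonic
near a point of multiplicity $e$ with local parameter $z$. If $D'$
has degree zero and support disjoint from $D$, then $U_D(D')$ is
N\'eron's local symbol. For such divisors over $\Qbar$, the
N\'eron--Tate pairing attached to twice the theta divisor is
\begin{equation}\label{neron}
\langle D,D'\rangle=-\int U_D(D')
\end{equation}
(see \cite{Gr}, \cite{Zh}, \cite{Th}). This pairing makes
$J_m(E)\otimes\bR$ a Euclidean space, and $\pi_*$ and $\pi^*$ are
adjoint for it.

Put $q:=\ell^m$. For an ordinary point $x$ of $C_m$ define
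$$u(x):=[x]-q^{-1}t^*[\infty].$$
The sum of the translates of $u(x)$ under $G$ is the divisor of
$t-t(x)$. So, for $x\in C_m(\bC_p)$, there is a unique potential
$U_x$ of $u(x)$ such that
\begin{equation}\label{norm}
\sum_{s\in G}U_x(sy)=-\log|t(y)-t(x)|.
\end{equation}
Let $P\ne Q$ be ordinary points of $C_m(\Qbar)$. We represent the
class of $u(Q)$ by $[Q]-q^{-1}t^*[c]$ for a general $c\in\bQ$. Then
\eqref{neron}, \eqref{norm} and the product formula give
\begin{equation}\label{pair}
\langle u(P),u(Q)\rangle=-\int U_P(Q).
\end{equation}

Define radii
$$\varepsilon_\infty:=2^{-\ell},\qquad
\varepsilon_p:=|\ell|^2\min_{1\le j\le m}|j|\quad(p<\infty).$$
They do not increase with $m$. For large $m$ they satisfy
$\varepsilon_p\ge1/(\ell^2m)$, and $\varepsilon_p=1$ if
$m<p<\infty$. Let $1\le i\le m$, and consider the disc
$|t+i|<\varepsilon_p$ if $p<\infty$, or $|t+i|<1$ if $p=\infty$. On
it, each $t+j$ with $0\le j\le m$ and $j\ne i$ has an analytic
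$\ell$-th root, given by the binomial series. Its preimage in $C_m$
is therefore a disjoint union of discs, each with a coordinate $z$
such that $z^\ell=t+i$, and $I_i$ acts on each of them by
$z\mapsto\zeta z$, $\zeta\in\mu_\ell$. We call these the
\emph{small discs above $-i$}.

The following estimate is the heart of the note. The essential
point is that the constant $\gamma_p$ is divided by $q$.

\begin{prop}\label{local}
Let $m$ be large, and let $x\ne y$ be ordinary points of
$C_m(\bC_p)$. Then
$$U_x(y)\ge-\frac{\log^+|t(x)|+\log^+|t(y)|+\gamma_p}{q},$$
where $\gamma_p=0$ if $m<p<\infty$, and $\gamma_p\ll m\log m$
otherwise. If $y\in I_mx$, one may add
$\ell^{-1}\log^+\bigl(\varepsilon_p/|t(x)+m|\bigr)$ to the right
hand side.
\end{prop}

\begin{pf} Put $\rho:=1$ if $m<p<\infty$. Otherwise choose
$\rho\in|\bC_p^*|$ with $m^3\le\rho\le2m^3$. Let
$\lambda:=\log\max(|t|,\rho)$ and
$$g(y):=U_x(y)+q^{-1}\bigl(\lambda(x)+\lambda(y)-\log\rho\bigr).$$
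The singularities above $\infty$ cancel, so $g$ is a continuous
function on the analytic curve with values in $(-\infty,+\infty]$.
It is superharmonic away from the preimage of the circle
$|t|=\rho$. For $p<\infty$, the circle $|t|=\rho$ means the single
point given by the supremum norm on the disc $|t|\le\rho$, and a
mean over it is the value at that point. Write
$$M:=-\min g,\qquad \phi:=g+M\ge0.$$
We will show that $M=0$ if $m<p<\infty$, and that $qM\ll m\log m$
otherwise. Since $\lambda\le\log^+|t|+\log\rho$, this gives
\begin{equation}\label{withphi}
U_x(y)\ge\phi(y)-q^{-1}\bigl(\log^+|t(x)|+\log^+|t(y)|+\gamma_p\bigr)
\end{equation}
with $\gamma_p$ as stated, and hence the first assertion.

Suppose that $m<p<\infty$. The functions $(t+i)/t$ are independent
modulo $\ell$-th powers in $\overline{\bF}_p(t)$, so there is only
one point $\xi$ above the Gauss point. By \eqref{norm} we have
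$g(\xi)=0$, and the minimum principle gives $M=0$.

Now suppose that $p\le m$ or $p=\infty$. Over $|t|>\rho/2$ the
cover splits into $q$ sheets, which we label by the elements of
$G$, compatibly with the action. For $\rho'\ge\rho$, let
$\Gamma_s(\rho')$ be the circle $|t|=\rho'$ on the sheet $s$. The
boundary of the open set $\Omega:=\{|t|<\rho^2\}$ of $C_m$ is the
union of the $\Gamma_s(\rho^2)$. Let $\omega_s$ be the harmonic
function on $\Omega$ with boundary value $1$ on $\Gamma_s(\rho^2)$
and $0$ on the other circles. Let $\nu(s)$ be the mean of
$\omega_s$ over $\Gamma_1(\rho)$. Then $\nu$ is a probability
measure on $G$, and the mean of $\omega_{ss'}$ over
$\Gamma_s(\rho)$ is $\nu(s')$.

We first show that the random walk defined by $\nu$ mixes quickly.
Let $\chi$ be a non-trivial character of $G$, and put
$f:=\sum_s\chi(s)\omega_s$. Then $|f|\le1$ and $f(sy)=\chi(s)f(y)$.
Choose $i$ such that $\chi$ is non-trivial on $I_i$. Then $f$
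vanishes at the centre of each small disc above $-i$. If
$p<\infty$, it vanishes on the whole disc. If $p=\infty$, the
Schwarz lemma for harmonic functions gives $|f|\le2|z|$ there. In
both cases $|f|\le1/10$ on $|t+i|\le1/\rho$, as $m$ is large. The
maximum principle on the rest of $\Omega$ gives
$$|f|\le\frac1{10}+\frac{\log(\rho|t+i|)}{\log(\rho^3/2)}.$$
On $\Gamma_1(\rho)$ we have $|t+i|\le2\rho$, so $|f|\le4/5$ there.
Hence $|\sum_s\chi(s)\nu(s)|\le4/5$. Put
$T:=\lceil\log(2q)/\log(5/4)\rceil\ll m$. By Fourier inversion, the
$T$-fold convolution of $\nu$ satisfies
\begin{equation}\label{mix}
\nu^{*T}(s)\ge\frac1q-\Bigl(\frac45\Bigr)^T\ge\frac1{2q}
\qquad(s\in G).
\end{equation}

Let $\bar\phi(s)$ be the mean of $\phi$ over $\Gamma_s(\rho)$. The
mean of $\log|t-t(x)|$ over $|t|=\rho$ is $\lambda(x)$, so
\eqref{norm} shows that
\begin{equation}\label{mean}
\sum_{s\in G}\bar\phi(s)=qM.
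\end{equation}
Put $\eta:=2/\rho$ and $\beta:=q^{-1}\log\rho$. On the disc
$|t|>\rho$ of the sheet $s$, the function $\phi$ is non-negative
and superharmonic. Therefore
\begin{equation}\label{outside}
\phi\ge(1-\eta)\bar\phi(s)\quad
\mbox{ on the part $|t|\ge\rho^2$ of the sheet $s$.}
\end{equation}
This follows from the lower bound for the Poisson kernel if
$p=\infty$, and from the minimum principle if $p<\infty$.

The function $\phi+q^{-1}(2\log\rho-\lambda)$ differs from $U_x$ by
a constant, so it is superharmonic on $\Omega$. It equals $\phi$ on
the boundary of $\Omega$, and it is at most $\phi+\beta$. By
\eqref{outside} and the minimum principle,
\begin{equation}\label{inside}
\phi+\beta\ge(1-\eta)\sum_{s\in G}\bar\phi(s)\,\omega_s
\quad\mbox{ on }\Omega.
\end{equation}
Evaluating \eqref{outside} or \eqref{inside} at a zero of $\phi$,
we find an $s_0$ with $\bar\phi(s_0)\le2\beta$. Taking the mean of
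\eqref{inside} over $\Gamma_s(\rho)$, we find
$$\bar\phi(s)+\beta\ge(1-\eta)\sum_{s'}\nu(s')\bar\phi(ss')
\qquad(s\in G).$$
We iterate this $T$ times, starting at $s_0$. As $\eta T\le1/2$,
\eqref{mix} and \eqref{mean} give
$$(T+2)\beta\ge(1-\eta)^T\sum_{s}\nu^{*T}(s)\bar\phi(s_0s)\ge M/4.$$
Thus $qM\ll m\log m$, and \eqref{withphi} is proved for every $p$.

For the last assertion we may suppose that
$|t(x)+m|<\varepsilon_p$. Then $x$ and $y$ lie in the same small
disc above $-m$, with coordinates $z_0$ and $\zeta z_0$,
$\zeta\ne1$. As $\lambda$ is constant on this disc and $\phi\ge0$,
the function $\phi$ is at least the Green function of the disc with
pole at $x$. If $p<\infty$, this gives
$$\phi(y)\ge\log\frac{\varepsilon_p^{1/\ell}}{|z_0-\zeta z_0|}
\ge\log\frac{\varepsilon_p^{1/\ell}}{|z_0|}.$$
If $p=\infty$, we use $|1-\zeta|\le2|1-\zeta a|$ for $0\le a\le1$
to get
$$\phi(y)\ge\log\frac{\bigl|1-\zeta|z_0|^2\bigr|}{|z_0-\zeta z_0|}
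\ge\log\frac1{2|z_0|}=\log\frac{\varepsilon_\infty^{1/\ell}}{|z_0|}.$$
Since $z_0^\ell=t(x)+m$, we conclude by \eqref{withphi}.
\end{pf}

There are $O(m/\log m)$ primes $p\le m$, so \eqref{pair} yields our
gap principle.

\begin{cor}\label{gap}
For large $m$ and distinct ordinary points $P,Q\in C_m(\Qbar)$,
$$\langle u(P),u(Q)\rangle\le
\frac{h(t(P))+h(t(Q))+O(m^2)}{\ell^m}.$$
If $Q\in I_mP$, one may subtract
$\ell^{-1}\int\log^+\bigl(\varepsilon_p/|t(P)+m|\bigr)$ from the
right hand side.
\end{cor}

By an \emph{orbit} we mean an orbit $Z$ of ordinary points under
$\Gal(\Qbar/E)$. Its trace $u(Z):=\sum_{P\in Z}u(P)$ lies in
$J_m(E)\otimes\bQ$. We want to show that traces are not small. The
following count will be used twice.

\begin{lem}\label{count}
Let $p<\infty$, $\tau\in\bC_p$ and $Y\ge0$. If $j$ runs through $N$
consecutive integers, then
$$\sum_j\min\Bigl(\log^+\frac1{|\tau+j|},\,Y\Bigr)\le
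N\,\frac{\log p}{p-1}+Y.$$
\end{lem}

\begin{pf} The sum is the integral over $0\le\xi\le Y$ of the
number of $j$ with $\log|\tau+j|<-\xi$. Let $e\ge1$ be the integer
with $(e-1)\log p\le\xi<e\log p$. Then these $j$ are congruent
modulo $p^e$, so there are at most $N/p^e+1$ of them.
\end{pf}

\begin{prop}\label{trace}
Let $m$ be large and even. Let $Z$ be the orbit of an ordinary
point $P\in C_m(\Qbar)$, and put $\tau:=t(P)$. Suppose that
$\#Z\le d$ and $[E(P):E(\tau)]\le\ell^v$. Then there is a set
$\Lambda$, consisting of all but at most $v$ of the integers in
$(m/2,m]$, such that
\begin{align*}
\frac{\|u(Z)\|^2}{\#Z}\ge{}&
\frac12\Bigl(\sum_{j\in\Lambda}h(\tau+j)-\frac m2\log m-O(m)\Bigr)\\
&-O\bigl(d\,\ell^{-m/2}(h(\tau)+m^2)\bigr).
\end{align*}
\end{prop}

\begin{pf} For $m/2\le j\le m$, let $P_j$ be the image of $P$ in
$C_j$, let $Z_j$ be its orbit, and put $N_j:=\|u(Z_j)\|^2/\#Z_j$,
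computed on $C_j$. For $j>m/2$ the degree $[E(P_j):E(P_{j-1})]$ is
$1$ or $\ell$. Let $\Lambda$ be the set of those $j$ for which it
is $1$. At most $v$ values are omitted.

If $j\notin\Lambda$, then $Z_j=\pi^{-1}(Z_{j-1})$ and
$u(Z_j)=\pi^*u(Z_{j-1})$. The numerator and the denominator are
both multiplied by $\ell$, so $N_j=N_{j-1}$.

If $j\in\Lambda$, then $\pi$ maps $Z_j$ bijectively onto $Z_{j-1}$.
So $Z_j$ is disjoint from $sZ_j$ for $1\ne s\in I_j$, and
$$\|u(Z_{j-1})\|^2=\langle u(Z_j),\pi^*\pi_*u(Z_j)\rangle
=\|u(Z_j)\|^2+\sum_{1\ne s\in I_j}\langle u(Z_j),u(sZ_j)\rangle.$$
Put $\kappa_j:=\int\log^+(\varepsilon_p/|\tau+j|)$, using the radii
of $C_m$, which are at most those of $C_j$. Each term of the last
sum involves $(\#Z_j)^2$ pairs of distinct points, and $\#Z_j$ of
these pairs have the form $(Q,sQ)$. Corollary \ref{gap}, applied to
$C_j$, gives
$$N_j\ge N_{j-1}+\frac{\ell-1}{\ell}\,\kappa_j
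-O\bigl(d\,\ell^{-j}(h(\tau)+m^2)\bigr).$$
As $N_{m/2}\ge0$, we obtain
$$N_m\ge\frac12\sum_{j\in\Lambda}\kappa_j
-O\bigl(d\,\ell^{-m/2}(h(\tau)+m^2)\bigr).$$

Finally,
$$h(\tau+j)-\kappa_j=
\int\min\Bigl(\log^+\frac1{|\tau+j|},\,\log\frac1{\varepsilon_p}\Bigr)\ge0.$$
We sum this over $m/2<j\le m$. The place $\infty$ contributes
$O(m)$, and the primes $p>m$ contribute nothing. By Lemma
\ref{count} and the estimates of Chebyshev and Mertens, the other
primes contribute at most
$$\sum_{p\le m}\Bigl(\frac m2\,\frac{\log p}{p-1}+\log(\ell^2m)\Bigr)
=\frac m2\log m+O(m).$$
This proves the proposition.
\end{pf}

\section{Proof of the main theorem, first part: the upper bound}

We need a bound for spherical codes. The following is a variant of
a theorem of Balla \cite{Ba}, who found the threshold $R^{-2/3}$.
We include the short proof.

\begin{lem}\label{code}
If $N$ unit vectors in $\bR^R$, $R\ge1$, have all their mutual
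inner products at most $\alpha:=R^{-2/3}/4$, then $N<6R$.
\end{lem}

\begin{pf} Suppose that $N\ge4R$. Let $W$ be the Gram matrix with
$\alpha$ subtracted from every entry. The matrix $\mathrm{Id}-W$
has non-negative entries, so $\tr\,(W-\mathrm{Id})^3\le0$. Now $W$
has at most $R$ positive eigenvalues, and their sum is at least
$\tr W\ge3N/4$. It has at most one negative eigenvalue, which is at
least $-\alpha N$. By convexity of $\max(x-1,0)^3$,
$$\frac{N^3}{8R^2}\le R\Bigl(\frac{3N}{4R}-1\Bigr)^3
\le N-1+(1+\alpha N)^3\le N+3+\frac{N^3}{16R^2}.$$
Since $N+3<2N$, this gives $N^2<32R^2$.
\end{pf}

Now take the notation of Theorem \ref{tech}. By Kummer theory
$w=\ell^v$ for some $v$, and $v\le\log_2d\le m/8$. We may assume
that
\begin{equation}\label{assume}
n\ge c_1m\sqrt w
\end{equation}
for a large constant $c_1$, since otherwise there is nothing to
prove. Put $A:=\lfloor n/2\rfloor$ and $B:=\lfloor n/2m\rfloor$.
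For integers $1\le a\le A$ and $1\le b\le B$, the subprogression
with indices $a,a+b,\dots,a+mb$ corresponds to the parameter
$$\tau=\tau_{a,b}:=\frac{\theta+a}b.$$
We have $E(\tau)=F$, and
$(\tau+j)/\tau=(\theta+a+jb)/(\theta+a)$ is a non-zero $\ell$-th
power in $L$ for $1\le j\le m$. So the fibre of $C_m$ above $\tau$
consists of $q=\ell^m$ ordinary points, all defined over $L$.

\begin{lem}\label{windows}
There is a set $\mathcal T$ of at least $AB/3$ of the numbers
$\tau_{a,b}$, no two of them conjugate over $\bQ$, such that
$$\sum_{j\in\Lambda}h(\tau+j)\ge\#\Lambda\cdot\log n-O(m)$$
for every $\tau\in\mathcal T$ and every set $\Lambda$ of integers
in $(m/2,m]$.
\end{lem}

\begin{pf} For an integer $0\le i\le n$ put
$\Delta(i,b):=\int f\ge0$, where
$$f_\infty=\log^+\frac n{\max(|\theta+i|,1)},\qquad
f_p=\min\Bigl(\log^+\frac1{|\theta+i|},\,\log\frac1{|b|}\Bigr)
\quad(p<\infty).$$
Comparing place by place, we see that
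$$h\Bigl(\frac{\theta+i}b\Bigr)=\int\log\max(|\theta+i|,|b|)
\ge\log n-\Delta(i,b).$$
Let $i$ run through $A$ consecutive integers. A complex disc of
radius $X$ contains at most $2X+1$ integers, so the sum of the
$f_\infty$ is at most $2n+\log n$. The function $f_p$ vanishes
unless $p\mid b$, and Lemma \ref{count} gives
$$\sum_i\Delta(i,b)\le2n+\log n+A\sum_{p\mid b}\frac{\log p}{p-1}+\log b.$$
The sum of the right hand side over $b\le B$ is $O(AB)$. Hence the
mean of $\sum_{m/2<j\le m}\Delta(a+jb,b)$ over all pairs $(a,b)$ is
$O(m)$. By Markov's inequality, the required estimate holds for at
least nine tenths of the pairs.

It remains to find $AB/2$ pairs giving pairwise non-conjugate
numbers. Suppose that $\theta\notin\bQ$ and that
$\sigma\tau_{a,b}=\tau_{a',b'}$ for some
$\sigma\in\Gal(\Qbar/\bQ)$. Then $\sigma\theta=\psi(\theta)$, where
$\psi(X)=b(X+a')/b'-a$. Some power of $\sigma$ fixes $\theta$, so
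some iterate of $\psi$ fixes $\theta$, and is therefore the
identity. As $\psi$ has positive slope, $\psi$ is the identity, and
$(a,b)=(a',b')$.

Suppose instead that $\theta=x/y$ in lowest terms. The pairs with
$\gcd(x+ay,b)=1$ give distinct rational numbers $(x+ay)/(by)$. The
number of other pairs is at most
$\sum_{p\le B}(A/p+1)B/p\le AB/2$, because $\sum_pp^{-2}<0.46$ and
$n$ is large.
\end{pf}

We can now prove Theorem \ref{tech}. Let $\mathcal Z$ be the set of
orbits which contain a point above some $\tau\in\mathcal T$. Such
an orbit has at most $[L:E]\le d$ points, and it meets the fibre
above $\tau$ in at most $[L:F]=w$ points. Different elements of
$\mathcal T$ give different orbits. Therefore
\begin{equation}\label{many}
\#\mathcal Z\ge\frac{AB}3\cdot\frac qw\gg\frac{n^2q}{mw}.
\end{equation}

Put $H:=h(\theta)+\log n$. We claim that
\begin{equation}\label{long}
\|u(Z)\|^2\gg H\cdot\#Z\qquad(Z\in\mathcal Z).
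\end{equation}
Let $\tau\in\mathcal T$ correspond to $Z$, take $\Lambda$ from
Proposition \ref{trace}, and let
$$\Xi=\sum_{j\in\Lambda}h(\tau+j)-\frac m2\log m-O(m)$$
be the main term found there. We have $\#\Lambda\ge m/2-v\ge m/4$,
so Lemma \ref{windows} gives
$$\Xi\ge\frac m4\log\frac nm-v\log m-O(m)
\ge\frac m8\log\frac nm\ge\frac18\log n.$$
The second inequality holds because
$\log(n/m)\ge\log c_1+\frac12v\log2$ by \eqref{assume}, and $c_1$
and $m$ are large. On the other hand,
$$|h(\tau+j)-h(\theta)|\le3\log n\qquad(0\le j\le m),$$
and so also $\Xi\ge\frac m4h(\theta)-O(m\log n)$. We use this
second bound when $h(\theta)$ exceeds a large multiple of $\log n$,
and the first one otherwise. In both cases $\Xi\gg H$. The
remaining term in Proposition \ref{trace} is $O(2^{-3m/8}m^2H)$,
since $d\le2^{m/8}$. It is negligible for large $m$, and
\eqref{long} follows. In particular $R_m\ge1$.

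For distinct $Z,Z'\in\mathcal Z$, Corollary \ref{gap} gives
$$\langle u(Z),u(Z')\rangle\le\#Z\cdot\#Z'\cdot O(m^2H/q).$$
By \eqref{long}, the cosine of the angle between $u(Z)$ and $u(Z')$
is at most $O(dm^2/q)$, which is $O(m^2q^{-7/8})$. By Lemma
\ref{rank} we have $R_m^{-2/3}\gg m^{-4/3}q^{-2/3}$. So for large
$m$ all these cosines are at most $R_m^{-2/3}/4$, and Lemma
\ref{code} shows that $\#\mathcal Z<6R_m$. Together with
\eqref{many}, this gives $n^2\ll wmR_m/q$. Theorem \ref{tech} is
proved.

Taking the least admissible $m$ and using Lemma \ref{rank}, we
obtain the following.

\begin{cor}\label{final}
In the situation of Theorem \ref{tech}, if $d\ge3$, then
$$n\ll\sqrt w\;\frac{(\log d)^{3/2}}{(\log\log d)^{1/2}}.$$
\end{cor}

To deduce the first part of the main result, take $\ell=2$, and
suppose that $K$ contains $N$ squares in arithmetic progression,
with difference $r\ne0$. At most one of them is zero, so we can
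choose $n+1\ge(N-1)/2$ consecutive non-zero terms $a_0,\dots,a_n$.
For $\theta:=a_0/r$, the numbers $(\theta+i)/\theta=a_i/a_0$ are
squares in $K$. Hence $F\subseteq L\subseteq K$ and $w\le w(K)$,
and Corollary \ref{final} gives the bound for $N$. The bound for
$S(d)$ follows because $w(K)$ is a power of $2$ dividing $d$.

\begin{rem} Let $2^{v(d)}$ be the largest power of $2$ dividing
$d$. Then $\sum_{d\le D}2^{v(d)/2}\ll D$, and
$2^{v(d)}\le\log\log d$ on a set of density one. This gives the
statements on the mean and on almost all $d$ made in the
introduction. If $K$ has no subfields other than $\bQ$ and $K$,
then $w(K)\le2$.
\end{rem}

\section{Proof of the main theorem, second part: the lower bounds}

Here $\ell=2$. Let $d$ be large, and put
$m:=\lfloor\log_2d-\log_2\log_2d\rfloor$. Then
$2g_m\le m2^{m-1}\le d$. Choose a rational point of $C_m$ above
$\infty$. By the Riemann--Roch theorem, there is a function on
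$C_m$, defined over $\bQ$, with a pole of order $d$ at this point
and no other pole. By Hilbert's irreducibility theorem, infinitely
many of its fibres over $\bQ$ are irreducible. So $C_m$ has an
ordinary point $P$ of degree exactly $d$. The numbers $1+i/t(P)$,
for $0\le i\le m$, are squares in $\bQ(P)$. Hence
$S(d)\ge m+2\ge\log_2d-\log_2\log_2d$.

Now suppose that $2^v$ divides $d$, with $v\ge1$. The field
$$\bQ\bigl(\sqrt{-1},\sqrt{p_1},\dots,\sqrt{p_{v-1}}\bigr)$$
has degree $2^v$, so it is contained in a field of degree $d$. All
the $2p_v-1$ integers $i$ with $|i|<p_v$ are squares in it. Hence
$S(d)\ge2p_v$, which completes the proof of the main result. By the
prime number theorem, $S(2^v)\ge(2+o(1))\,v\log v$.

\section{Higher powers and some conjectures}

Let $S(d,k)$ be defined like $S(d)$, with $k$-th powers in place of
squares. Its finiteness was also proved in \cite{Xa}.

\begin{thm}\label{powers}
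Let $\ell$ be a prime dividing $k$, let $d\ge3$, and let $\ell^v$
be the largest power of $\ell$ dividing $d$. Then
$$S(d,k)\ll_\ell\ \ell^{v/2}\,
\frac{(\log d)^{3/2}}{(\log\log d)^{1/2}}.$$
If $\ell$ is odd and only totally real fields are considered, the
factor $\ell^{v/2}$ can be omitted.
\end{thm}

\begin{pf} A $k$-th power is an $\ell$-th power. Given a
progression in a field $K$ of degree $d$, choose $a_0,\dots,a_n$
and $\theta$ as at the end of Section 3. Then
$L\subseteq K(\mu_\ell)$, so $[L:E]\le d$. Moreover $w$ is a power
of $\ell$ dividing $(\ell-1)d$, so $w\le\ell^v$. Now apply
Corollary \ref{final}.

Suppose that $\ell$ is odd and $K$ is totally real, and let
$x\in K$ satisfy $x^\ell=a_i/a_0$. Every conjugate of $x$ over
$\bQ(\theta)$ is real and has the same $\ell$-th power as $x$. So
$x\in\bQ(\theta)$, and $w=1$.
\end{pf}

The constructions of Section 4 lead us to expect that
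$S(d)\ll\log d\,\log\log d$ in general, and that the estimate
$S(d)\ll\log d$ suggested in \cite{Xa} is correct for odd $d$. We
have proved neither statement, and there are two separate losses.

The exponent $3/2$ comes only from Lemma \ref{rank}. If the rank of
$J_m(\bQ)$ is $O(g_m)$, then Theorem \ref{tech} gives
$n\ll\sqrt w\,\log d$. Under this hypothesis, $S(d)$ has exact
order $\log d$ for odd $d$. The descent bound exceeds the genus by
a factor of order $m/\log m$.

The factor $\sqrt w$ comes from \eqref{many}: up to $w$ points of a
fibre may be conjugate, and they then have the same trace. Once $w$
exceeds $n^2/m$, the subprogressions are too few to make up for
this loss. A bound by a power of $\log d$ when $d$ is a power of
$2$ seems to need a further idea.

\end{document}
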